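# Dispersion, Strichartz estimates and narrow resonances on general metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Schrödinger group on a finite metric graph with half-lines satisfies the $L^1\to L^\infty$ estimate with rate $t^{-1/2}$. It does so exactly when the resonances stay away from the real axis. Otherwise the rate is at best $t^{-1/4}$, and this rate occurs. For almost all edge lengths, the global $L^6$ Strichartz estimate holds if and only if a combinatorial invariant $d(G)$ is at least 3. The main tool is an upper bound for the density of narrow resonances. Up to logarithms, and apart from one borderline case, it has the exponent predicted by Gnutzmann, Schanz and Smilansky.

## 1. Introduction

Let $G$ be a connected metric graph with finitely many edges, at least one of which is a half-line (a *lead*). Let $E\ne\emptyset$ be the set of finite edges, $\ell\in(0,\infty)^E$ their lengths, and $K$ their union. Let $H=-d^2/dx^2$ with Kirchhoff conditions, which are Neumann conditions at vertices of degree one. We may assume that no vertex has degree two. Put $\mathcal U(t)=e^{-itH}P_{ac}$. We study the dispersive estimate and its consequence, the Strichartz estimate:

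$$\|\mathcal U(t)\|_{L^1\to L^\infty}\le C|t|^{-1/2},\tag{D}$$

$$\|\mathcal U(t)f\|_{L^6(\mathbb R\times G)}\le C\|f\|_{L^2}.\tag{S}$$

### Previous results

Estimate (D) is known for star graphs (see [GI]), for trees whose terminal edges are all infinite (Banica and Ignat [BI]), and for the tadpole (Ali Mehmeti, Ammari and Nicaise [AAN1]). Ignat [I] raises the problem of graphs with cycles. Noja [N] points out the need for Strichartz estimates in the nonlinear theory.

The most general result I know is [AAN2]. It proves (D) assuming a factorization of the secular determinant and a lower bound on one factor. Its authors note that these hypotheses fail already for the Y-graph and the two-headed tadpole with incommensurable lengths, and they leave those cases undecided.

Gnutzmann, Schanz and Smilansky [GSS] conjectured a power law for narrow resonances, governed by the girth and the size of a minimal bottleneck. Colin de Verdière and Truc [CT] proved a lower bound for their density and named the upper bound as their main open question.

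### New results

A *resonance* is a number $z=k-i\gamma$, with *width* $\gamma>0$, such that $-\varphi''=z^2\varphi$ has a nonzero solution that satisfies the vertex conditions and is a multiple of $e^{izx}$ on each lead. Eigenvalues are not counted as resonances. We say that $G$ has a *gap* if the widths are bounded below by a positive constant.

**Theorem 1.** *For every graph and all lengths, (D) holds if and only if $G$ has a gap. If there is no gap, then for $2<p\le\infty$ and all large $t$,*
$$\|\mathcal U(t)\|_{L^{p'}\to L^p}\ge c\,t^{-\frac12(\frac12-\frac1p)}.$$

Call a vertex *inner* if its degree is at least three. A *link* is an edge joining two distinct inner vertices. A *stub* is a loop or a finite pendant edge. A *circuit* is either a simple cycle of links, or two distinct stubs together with a simple, possibly trivial, path of links joining them.

Let $g$ be the least number of edges in a cycle of links. Let $\kappa$ be the least size of a set of inner vertices that, for some circuit, meets every path from that circuit to a lead. With $\min\emptyset=\infty$, define
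$$d=d(G)=\min(g-1,\kappa)\in\{1,2,\dots,\infty\}.$$
Thus $d=\infty$ exactly when the links form a tree and there is at most one stub.

**Corollary 2.** *If all lengths are commensurable, (D) holds. If they are rationally independent, (D) holds if and only if $d=\infty$.*

In particular, (D) is false in both cases left undecided in [AAN2]. Strichartz estimates hold on many more graphs.

**Theorem 3.** *Fix the combinatorial graph. For almost every $\ell$ the following hold.*

*(a) If $d\ge3$, then (S) holds.*

*(b) If $d\le2$, then for every $t$ the operator $\mathcal U(t)$ is unbounded from $L^1$ to $L^\infty$, and $\|1_K\mathcal U(t)1_K\|_{L^2\to L^2}=1$. No estimate $\|\mathcal U(t)f\|_{L^q(\mathbb R;L^r)}\le C\|f\|_2$ with $q<\infty$ and $r\geq2$ holds.*

For example, for almost all lengths the cube graph satisfies (S) if leads are attached at three vertices, and fails (S) if they are attached at only two.

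In case (a), interpolation and the Christ–Kiselev lemma [CK] give the homogeneous and inhomogeneous estimates for all pairs with $2/q+1/r=1/2$ and $2\le r\le6$. If there are no loops, then $P_{ac}=I$ for almost every $\ell$, by (5.1) below. The usual contraction in $L^6_{t,x}$ then gives global existence and scattering for $iu_t=Hu\pm|u|^4u$ with small $L^2$ data.

The exponent $1/4$ in Theorem 1 is sharp.

**Theorem 4.** *Let $G$ be a circle with one lead at each of $n\ge4$ distinct points. For almost every $\ell$, we have $\|\mathcal U(t)\|_{L^1\to L^\infty}\asymp t^{-1/4}$ as $t\to\infty$.*

For a circle with $n$ leads and almost all lengths, the picture is therefore:

| Leads | $L^1\to L^\infty$ norm | (S) |
|---|---|---|
| $n=1$ (tadpole) | $O(t^{-1/2})$ | true |
| $n=2,3$ | infinite for every $t$ | false |
| $n\ge4$ | $\asymp t^{-1/4}$ for large $t$ | true |

Finally, for $d<\infty$ put $d_*=d$ if $\kappa\ne g-1$, and $d_*=d-\frac12$ if $\kappa=g-1$.

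**Theorem 5.** *Let $d<\infty$ and let $\ell$ be rationally independent. Let $\mathcal N(X,\varepsilon)$ count the resonances with $0\le k\le X$ and $\gamma\le\varepsilon$. For small $\varepsilon$,*
$$c\,\varepsilon^{d/2}\le\liminf_{X\to\infty}\frac{\mathcal N(X,\varepsilon)}X\le\limsup_{X\to\infty}\frac{\mathcal N(X,\varepsilon)}X\le C\varepsilon^{d_*/2}|\log\varepsilon|^C.$$

Two points remain open here. I do not obtain matching exponents in Theorem 5 when $\kappa=g-1$; this does not affect the other results. I also do not treat Strichartz pairs with $r>6$ when $3\le d<\infty$.

**Notation.** Constants may depend on $G$ and $\ell$. We write $A\lessapprox B$ for $A\le C(\log\frac2\delta)^CB$, where $\delta$ is the small parameter at hand.

## 2. Scattering formalism

We use the standard bond formalism [BK] and the torus $\mathbb T=(\mathbb R/2\pi\mathbb Z)^E$ of Barra and Gaspard [BG].

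Functions supported on a loop and odd about its midpoint form a reducing subspace with pure point spectrum. We discard these subspaces. From now on, **all functions and amplitude vectors are even on every loop**.

Near each end of an edge, write a solution as $ae^{ikx}+be^{-ikx}$, where $x$ is the distance to that end. The Kirchhoff conditions say that $a=(2\Pi_0-I)b$, where $\Pi_0$ averages over the ends at each vertex. Separating the finite edges from the leads, write this orthogonal matrix as
$$2\Pi_0-I=\begin{pmatrix}U&B\\B^T&S_0\end{pmatrix}.$$
On the finite edges $b=D(k\ell)a$, where $D(\theta)$ exchanges the two ends of $e$ and multiplies by $e^{i\theta_e}$. We have $D(\theta+z\ell)=D(\theta)e^{izL}$, with $L$ the diagonal matrix of lengths. Put
$$A(\theta)=UD(\theta),\qquad \mathbf a(k)=(I-A(k\ell))^{-1}B,\qquad S(k)=S_0+B^TD(k\ell)\mathbf a(k).$$

The $j$th column of $\mathbf a(k)$ gives the amplitudes on $K$ of the scattering solution $\psi_j(x,k)$, which equals $\delta_{ij}e^{-ikx}+S_{ij}(k)e^{ikx}$ on lead $i$. For real $k$ the matrix $S(k)$ is unitary, and the vector $\psi=(\psi_j)$ satisfies
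$$\overline{\psi(x,k)}=\psi(x,-k)=\overline{S(k)}\,\psi(x,k).$$

By a *zero* we mean a zero of $z\mapsto\det(I-A(z\ell))$. There are none with $\operatorname{Im}z>0$, and the non-real zeros are the resonances.

### The spectral representation

Let $\mathcal Ff(k)=\int_G\psi(y,k)f(y)\,dy$. For compactly supported $f$, the function $u=(H-k^2)^{-1}f$ continues meromorphically in $k$. For real $k$ off a discrete set, it equals $c_je^{ikx}$ far out on lead $j$. Green's formula gives $\mathcal Ff=-2ikc$ and $\operatorname{Im}\langle u,f\rangle=k|c|^2$. By Stone's formula there is no singular continuous spectrum, and
$$\|P_{ac}f\|_2^2=\int_0^\infty|\mathcal Ff|^2\frac{dk}{2\pi},\qquad \mathcal U(t)f(x)=\int_0^\infty e^{-itk^2}\,\overline{\psi(x,k)}\cdot\mathcal Ff(k)\frac{dk}{2\pi}.\tag{2.1}$$
Both integrands are even in $k$. On lead $j$ the second formula becomes
$$\mathcal U(t)f(x)=\int_{\mathbb R}e^{i(kx-tk^2)}(\mathcal Ff)_j(k)\frac{dk}{2\pi}.\tag{2.2}$$

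### Almost trapped states

Define the Lipschitz function
$$\sigma(\theta)=\min_{|a|=1}\big(|a-A(\theta)a|^2+|B^TD(\theta)a|^2\big)^{1/2},\qquad\Sigma=\{\sigma=0\}\subset\mathbb T.$$
A vector $a$ describes a solution of $u''+u=0$ on edges of lengths $\theta_e$. Extend it by zero on the leads, and let $u,p$ be the vectors of its values and inward derivatives at the ends. The sum of squares above equals $|(I-\Pi_0)u|^2+|\Pi_0p|^2$. So $\sigma$ is the least error in the vertex conditions of a normalized solution supported in $K$.

**Lemma 2.1.**

*(a) Let $Q$ be a compact rectangle inside an open rectangle $Q'\subset\mathbb C$. For every $\theta\in\mathbb T$ there is a contour in $Q'$ surrounding $Q$ on which $\|(I-A(\theta+z\ell))^{-1}\|\le C$. The determinant has at most $C$ zeros in $Q$. The constant is independent of $\theta$.*

*(b) For real $k$, we have $\int_k^{k+1}\|\mathbf a\|^2\le C$ and $\|\mathbf a(k)\|\le3/\sigma(k\ell)$. In particular, $\mathbf a$ has no real poles.*

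*(c) Let $z=k-i\gamma$ be a zero with $\gamma\le1$, and let $x,y$ be unit null vectors of $I-A(z\ell)$ and its adjoint. Then $|B^TD(z\ell)x|^2\asymp|B^Ty|^2\asymp\gamma$, and $\sigma(k\ell)\lesssim\sqrt\gamma$.*

*(d) Uniformly in $\theta$, the set $\{s\in[0,2\pi]:\sigma(\theta+s(1,\dots,1))\le\delta\}$ has measure $O(\delta)$.*

*Proof.* (a) For fixed $\theta$ the determinant is not identically zero, so some contour avoids its zeros. The same contour works for nearby $\theta$. Use compactness and the argument principle.

(b) The function $\operatorname{tr}\operatorname{Re}[(I+A)(I-A)^{-1}](z\ell)$ is positive and harmonic for $\operatorname{Im}z>0$, and bounded on $\operatorname{Im}z=1$. On the real axis $I-AA^*=BB^T$, so its boundary value is $\operatorname{tr}\mathbf a\mathbf a^*$. The Poisson representation gives the first bound. The second follows from $(I-A)\mathbf a=B$ and $B^TD\mathbf a=S-S_0$.

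(c) Orthogonality gives $|B^TDx|^2=|e^{\gamma L}x|^2-1$ and $|B^Ty|^2=1-|e^{-\gamma L}y|^2$. For the last claim, use $x$ in the definition of $\sigma(k\ell)$.

(d) Write $U=\tilde U|U|$ with $\tilde U$ unitary. Since $|U|^2=I-BB^T$, we have $|(U-\tilde U)b|\le|B^Tb|$ for all $b$. For $s$ in the given set, the unitary matrix $e^{is}\tilde UD(\theta)$ therefore has an eigenvalue within $2\delta$ of 1. ∎

The next lemma is a form of the Fermi golden rule; compare [LZ, CT].

**Lemma 2.2.** *Let $\mathcal M\subset\Sigma$ be compact, with $\dim\ker(I-A)$ constant on $\mathcal M$. If $\operatorname{dist}(k\ell,\mathcal M)\le\delta$ and $\delta$ is small, there is a zero $z$ with $|z-k|\lesssim\delta$ and $|\operatorname{Im}z|\lesssim\delta^2$.*

*Proof.* Let $\theta_0\in\mathcal M$ be nearest to $k\ell$, and let $\Pi$ project orthogonally onto $\ker(I-A(\theta_0))$. As $A(\theta_0)$ is a contraction, it commutes with $\Pi$. Also $I-A(\theta_0)$ is uniformly invertible on $\ker\Pi$, and $B^TD(\theta_0)\Pi=0$.

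The Schur complement of $I-A((k+\zeta)\ell)$ on $\operatorname{ran}\Pi$ is
$$-i\zeta\,\Pi L\Pi+O(\delta+|\zeta|^2).\tag{2.3}$$
Since $L>0$, Rouché's theorem gives a zero with $|\zeta|\le C\delta$. Its unit null vector $x$ satisfies $|x-\Pi x|\lesssim\delta$, so $|B^TDx|\lesssim\delta$. Apply Lemma 2.1(c). ∎

## 3. Proof of Theorem 1

### A gap implies (D)

Suppose that all widths exceed $2\gamma$. By Lemma 2.1(b), $\mathbf a$ is holomorphic for $\operatorname{Im}z>-2\gamma$. By Lemma 2.1(a) and the maximum principle, it is bounded for $\operatorname{Im}z\ge-\gamma$.

For large $\operatorname{Im}z$, the Neumann series gives an absolutely convergent expansion
$$\mathbf a(z)=\sum_\omega\mathbf a_\omega e^{i\omega z},\qquad \omega\in\{m\cdot\ell:m\in\mathbb N_0^E\}.$$
The coefficient $\mathbf a_\omega$ is the mean of $\mathbf a(z)e^{-i\omega z}$ on a horizontal line. Moving the line to $\operatorname{Im}z=-\gamma$ gives $\|\mathbf a_\omega\|\lesssim e^{-\gamma\omega}$. The number of exponents $\omega\le X$ grows polynomially in $X$, so $\sum\|\mathbf a_\omega\|<\infty$.

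We finish as in [BI]. The function $\overline{\psi(x,k)}\cdot\psi(y,k)$ is a sum of exponentials $e^{iks}$ whose coefficients are absolutely summable, uniformly in $x,y$. Estimate (D) follows from (2.1) and
$$\Big|\int_{\mathbb R}e^{-(\epsilon+it)k^2+iks}dk\Big|\le\sqrt{\pi/|t|}\qquad(\epsilon>0).$$

### The lower bound without a gap

We first show that every small $\gamma>0$ is a limit of widths of resonances $z_n=k_n-i\gamma_n$ with $k_n\to+\infty$.

Let $\mathbb T_\ell$ be the closure of $\mathbb R\ell$ in $\mathbb T$. It is a torus in which every forward orbit is dense. Take resonances whose widths tend to zero and whose real parts $k$ satisfy $k\ell\to\theta_0\in\mathbb T_\ell$. Choose a closed disc about 0 in which $\det(I-A(\theta_0+z\ell))$ vanishes only at 0.

For $\theta$ in a small connected neighbourhood of $\theta_0$ in $\mathbb T_\ell$, consider the largest value of $|\operatorname{Im}z|$ among the zeros of $\det(I-A(\theta+z\ell))$ in the disc. This is continuous in $\theta$, vanishes at $\theta_0$, and is not identically zero. It therefore takes every small positive value. Density of forward orbits and Hurwitz's theorem prove the claim.

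Now fix a large $t$ and take such a sequence with $\gamma=t^{-1/2}$. Let $\varphi_n$ be the resonant state, equal to $\xi_{n,j}e^{iz_nx}$ on lead $j$, with $|\xi_n|=1$. Put $f_n=1_K\varphi_n$. Green's formula on $K$ gives
$$\|f_n\|_2^2=\frac1{2\gamma_n},\qquad\mathcal Ff_n(k)=\frac{i\xi_n}{k-z_n}-\frac{iS(k)^T\xi_n}{k+z_n}.\tag{3.1}$$
As $K$ is compact, $\|f_n\|_{p'}\lesssim\gamma^{-1/2}$.

Let $v_\gamma(t,x)$ be the free evolution on $\mathbb R$ of $1_{x<0}e^{\gamma x}$, and let $\chi\in C_c^\infty(\mathbb R)$. For large $n$, pair $\mathcal U(t)f_n$ with the function equal to $\xi_{n,j}e^{ik_nx}\chi(x-2k_nt)$ on lead $j$, and use (2.2).

The function $i/(k-z_n)$ is the Fourier transform of $1_{x<0}e^{iz_nx}$. By Galilean invariance, the first term of (3.1) contributes $\langle v_{\gamma_n}(t),\chi\rangle$ times a unimodular factor. The second contributes at most
$$\int\frac{|\hat\chi(k-k_n)|}{|k+z_n|}\,dk\longrightarrow0.$$
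Hence $\|v_\gamma(t)\|_p\lesssim\gamma^{-1/2}\|\mathcal U(t)\|_{p'\to p}$. Finally $v_\gamma(t,x)=v_1(1,\gamma x)$, so $\|\mathcal U(t)\|_{p'\to p}\gtrsim\gamma^{1/2-1/p}$. ∎

## 4. The volume of the almost trapped set

**Proposition 4.1.** *If $d<\infty$, then $|\{\theta\in\mathbb T:\sigma(\theta)\le\delta\}|\lessapprox\delta^{d_*+1}$.*

We bound the volume by an integral over edge amplitudes, with one factor for each vertex. An acyclic orientation turns this integral into a composition of operators. We estimate their norms and then choose the orientation.

In this section "vertex" means inner vertex, and a loop is counted once among the edges at its vertex. Every vertex then has at least two edges. Put $\omega_e=2$ for loops, $\omega_e=1$ otherwise, and $T=1/\delta$.

### 4.1. An integral over amplitudes

Let $w$ range over real solutions of $u''+u=0$ on the separate finite edges, of lengths $\theta_e\in[0,2\pi)$. We require the Neumann condition at vertices of degree one and evenness on loops. Write the data at an end of $e$ as $(u_e,p_e)=r_e(\cos\phi,\sin\phi)$.

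- On a link, $w_e\in\mathbb R^2$. The two angles satisfy $\phi+\phi'=\theta_e$, and $dw_e\,d\theta_e=r_e\,dr_e\,d\phi\,d\phi'$.
- On a stub, $w_e\in\mathbb R$ and the data are $w_e(\cos(\theta_e/\omega_e),\sin(\theta_e/\omega_e))$. The measure $dw_e\,d\theta_e$ pushes forward to $2\,dr_e\,d\phi$.
- For each lead we introduce dummy variables $r_e\in[0,1]$ and $\phi$.

Let $\mathcal V$ be the volume of the set of $(\theta,w)$ with $|w|\asymp T$ such that, at every vertex,
$$|u_e-u_{e'}|\le C,\qquad\Big|\sum_e\omega_ep_e\Big|\le C.\tag{4.1}$$
If $\sigma(\theta)\le\delta$, there is such a $w$: rescale the real or imaginary part of a minimizer, and correct it by $O(1)$ on pendant edges. After enlarging $C$, all $sw+w'$ with $1\le s\le2$ and $|w'|\le1$ also qualify. Thus $T\,|\{\sigma\le\delta\}|\lesssim\mathcal V$, and it suffices to prove $\mathcal V\lessapprox T^{-d_*}$.

At a logarithmic cost, we restrict each $r_e$ to a dyadic range: either $R_e/2<r_e\le R_e$ with $R_e\geq 2$, or $r_e\le R_e=1$. Here $\max R_e\asymp T$. Let $P_v(r)$ be the measure of the set of angles at $v$ for which (4.1) holds. It depends only on the amplitudes at $v$. The volume to be estimated is at most a constant times
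$$\mathcal V_R=\prod_{\text{links}}R_e\int\prod_vP_v(r)\prod_e dr_e.\tag{4.2}$$

### 4.2. One vertex

Label each edge at $v$ as incoming ($-$) or outgoing ($+$). Regard $P_v$ as the kernel of an operator from $L^2$ of the incoming amplitudes to $L^2$ of the outgoing amplitudes. Put
$$R_v^0=\min_{e\ni v}R_e,\qquad R_v^\pm=\max\big(\{R_v^0\}\cup\{R_e:e\text{ has label }\pm\text{ at }v\}\big).$$

**Lemma 4.2.** $\displaystyle\ \|P_v\|\prod_{e\ni v}R_e^{1/2}\lessapprox\frac{R_v^0}{\sqrt{R_v^-R_v^+}}$.

*Proof.* We omit the index $v$. Write $r_e(u,p)=(u^2+p_e^2)^{1/2}$. Let $\Lambda$ be the set of $(u,p)$ such that $\sum\omega_ep_e=0$ and each $r_e(u,p)$ is within $C$ of its dyadic range. On $\Lambda$ we have $|u|\lesssim R^0$ and $|p_e|\lesssim R_e$.

For $F\ge0$, put $F^\sharp(r)=\int_{|r'-r|_\infty\le C}F(r')\,dr'$. On a unit square of the $(u_e,p_e)$-plane, the measure $dr_e\,d\phi$ projects to a density $O(1/R_e)$ on an $r_e$-interval of bounded length. Covering the set (4.1) by unit cubes gives, for $F_\pm\ge0$,
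$$\langle PF_-,F_+\rangle\lesssim\prod_eR_e^{-1}\int_\Lambda F_-^\sharp F_+^\sharp.\tag{4.3}$$

*Case 1: both labels occur.* Let $\Phi_\pm(u,q)$ be the integral of $F_\pm^\sharp$ over the variables $|p_e|\lesssim R_e$ with label $\pm$, on the hyperplane where their weighted sum is $\pm q$. The integral in (4.3) is $\lesssim\|\Phi_-\|_2\|\Phi_+\|_2$, with norms over $|u|\lesssim R^0$, $q\in\mathbb R$.

For fixed $u$ and $r$,
$$\big|\{|p_e|\lesssim R_e:\ |r_e(u,p)-r|\le C\}\big|\lesssim\Big(\frac{R_e}{1+|r-|u||}\Big)^{1/2}.$$
The right side has $L^2$ norm $\lessapprox R_e^{1/2}$ on $0\le r\le R_e$.

Let $e_1$ be an incoming edge with $R_{e_1}=R^-$, and use the constraint to eliminate $p_{e_1}$. Apply Minkowski's inequality in $q$, and then Cauchy–Schwarz in the other incoming amplitudes $r'$. This gives
$$\|\Phi_-(u,\cdot)\|_2^2\lessapprox\prod_{e\text{ incoming},\,e\ne e_1}R_e\iint\tilde F\big(\sqrt{u^2+p^2},r'\big)^2dp\,dr',$$
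where $\tilde F$ is $F_-$ with $\sharp$ applied only in the variable $r_{e_1}$. Any circle centred at the origin meets the strip $|u|\lesssim R^0$ in length $O(R^0)$. Integrating in $u$, we obtain
$$\|\Phi_-\|_2^2\lessapprox\frac{R^0}{R^-}\prod_{e\text{ incoming}}R_e\ \|F_-\|_2^2.$$
The same argument applies to $\Phi_+$, and the lemma follows in this case.

*Case 2: all labels agree and all edges are links.* Then all $\omega_e=1$ and there are $m\ge3$ edges. Let $R_1$ be the largest $R_e$. By (4.3) and Cauchy–Schwarz, it suffices to show that
$$\big|\{((u,p),(u',p'))\in\Lambda^2:\ |r_e-r_e'|\lesssim1\ \text{for all }e\}\big|\lessapprox\frac{R^0}{R_1}\prod_eR_e.\tag{4.4}$$

Put $a=p-p'$, $b=p+p'$, $\alpha=u-u'$ and $\beta=u+u'$. Then
$$\sum a_e=\sum b_e=0,\qquad|a_eb_e+\alpha\beta|\lesssim R_e.$$
By symmetry assume $|a_1|\ge|b_1|$. If $R_1/R^0$ is large, this forces $|a_1|\asymp R_1$. So in every case
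$$\min|a_e|/\max|a_e|\lesssim R^0/R_1.\tag{4.5}$$

For fixed $(\alpha,a)$, consider the linear map $(\beta,b)\mapsto(a_eb_e+\alpha\beta)_e$ on $\{\sum b_e=0\}$. Its determinant is a nonzero constant times $\alpha\,h(a)\prod a_e$, where $h(a)=\sum1/a_e$. The admissible $(\beta,b)$ therefore have volume
$$\lesssim\frac{\prod R_e}{|\alpha\,h(a)\prod a_e|}.\tag{4.6}$$

Restrict $a$ to a dyadic box $A_e\le|a_e|\le2A_e$ in the hyperplane $\sum a_e=0$. We claim that, in this box,
$$|\{a:|h(a)|\le s/A_{\min}\}|\lesssim s\log(2+1/s)\,\frac{\prod A_e}{A_{\max}}.\tag{4.7}$$

If $A_{\max}\ge4A_{\min}$, eliminate the largest coordinate and vary the smallest. The derivative of $h$ has size $A_{\min}^{-2}$, which gives (4.7).

Otherwise, rescale to a fixed compact set. At a critical point of $h$ on the hyperplane, all $|a_e|$ are equal. Hence $m$ is even and $m\ge4$. The Hessian $2\sum x_e^2/a_e^3$ has rank at least $m-2\ge2$ on the hyperplane. By the Morse lemma with parameters, $h$ is locally $\pm x^2\pm y^2+c(z)$. Its sublevel sets thus have measure $O(s\log(2+1/s))$. Near other points the measure is $O(s)$. This proves (4.7).

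For large $C$, the regions where $|\alpha|$, some $|a_e|$, or $A_{\min}|h|$ is below $T^{-C}$ contribute $O(1)$ to (4.4). Elsewhere, integrate (4.6) using (4.7). Each box contributes $\lessapprox(A_{\min}/A_{\max})\prod R_e$, and there are $\lessapprox1$ boxes. Now (4.5) gives (4.4). ∎

**The lemma is asserted, and will be used, only in these two cases.** If all labels at $v$ agree and $v$ has a stub or a lead, we reverse the label of that edge. This puts us in Case 1, affects no other vertex, and does not decrease $R_v^-R_v^+$.

Now orient the links acyclically, and label the stubs and leads in any way. List the vertices in an order compatible with the orientation. The integral in (4.2) is a matrix element of the composition of the operators $P_v$, each tensored with an identity. Each stub or lead supplies a constant function of norm at most $R_e^{1/2}$. Each link supplies $R_e^{1/2}$ at each end, through the prefactor in (4.2). Hence
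$$\mathcal V_R\lessapprox\prod_v\frac{R_v^0}{\sqrt{R_v^-R_v^+}}.\tag{4.8}$$

### 4.3. Choosing the orientation

If $\mathcal V_R\ne0$, then (4.1) shows that the two largest $R_e$ at each vertex have ratio at most a constant $C_0$. Sort all the values $R_e$, and group consecutive values whose ratio is at most $C_0$. Replace each value by the least one in its group. This changes the right side of (4.8) by a bounded factor. Afterwards, the maximum at each vertex is attained at least twice.

Call a set $X$ of finite edges *closed* if no vertex meets exactly one edge of $X$. Let $\partial X$ be the set of vertices meeting both an edge of $X$ and an edge or lead outside $X$. The sets
$$X_\lambda=\{e:R_e>\lambda\},\qquad1\le\lambda<\max R_e,$$
are nonempty and closed. A nonempty closed set contains a circuit, and its boundary meets every path from that circuit to a lead. Thus $|\partial X_\lambda|\ge\kappa$.

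Give $v\in\partial X_\lambda$ weight 1 if it has both an incoming and an outgoing edge in $X_\lambda$, and weight $\frac12$ otherwise. Let $c(\lambda)$ be the total weight. The product in (4.8) equals
$$\exp\Big(-\int_1^{\max R_e}c(\lambda)\frac{d\lambda}\lambda\Big).$$
So Proposition 4.1 follows from the next lemma.

**Lemma 4.3.** *There is an acyclic orientation with $c(\lambda)\ge d_*$ for all $\lambda$.*

*Proof.* We build the sets $X_\lambda$, as $\lambda$ decreases, by an ear decomposition. Suppose that a closed set $Y\subsetneq X_\lambda$, possibly empty, is already oriented acyclically. Call its vertices old and the others new. Take an edge of $X_\lambda\setminus Y$ and extend it in both directions through new vertices, inside $X_\lambda$. We find one of two things.

1. *A simple path with new interior vertices whose two ends are distinct, each end being an old vertex or the free end of a stub.* Orient it as a directed path. If both ends are old, choose a direction that preserves acyclicity.
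2. *A cycle of links with at most one old vertex.* Let $o$ be the old vertex or, if there is none, a vertex of the cycle maximizing $R_v^0$. Let $s$ maximize $R_v^0$ among its other vertices. Orient both arcs from $o$ to $s$.

The enlarged set is closed and acyclic. When all the $X_\lambda$ are exhausted, orient the remaining edges so as to preserve acyclicity.

Fix $\lambda$. If all weights are 1, then $c(\lambda)\ge\kappa\ge d_*$.

Otherwise, a vertex $v$ of weight $\frac12$ was introduced as the $o$ or the $s$ of a cycle in $X_\lambda$. Then $R_s^0\le R_v^0\le\lambda$. Hence all vertices of this cycle other than $o$ lie in $\partial X_\lambda$, and at least $g-2$ of them have weight 1. Therefore $c(\lambda)\ge g-\frac32$, which suffices if $\kappa\le g-1$. If $\kappa\ge g$, the boundary has at least $g$ vertices, so $c(\lambda)\ge g-1$. ∎

## 5. Trapped states: proofs of Theorem 5 and Corollary 2

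**Lemma 5.1.** *If $d=\infty$, then $\Sigma=\emptyset$. Otherwise $\Sigma$ contains a smooth submanifold of codimension $d+1$ in $\mathbb T$.*

*Proof.* The support of an exact solution vanishing on the leads is a closed set of edges, so it contains a circuit. This proves the first claim.

If $d=g-1$, set $\theta_e=0$ on a shortest cycle. The function $\sin x$ along the cycle, extended by zero, shows that this subtorus lies in $\Sigma$.

Suppose now that $d=\kappa<g-1$. Choose a circuit $\mathcal C$, with inner vertices $v_1,\dots,v_n$ in order, and a set $Z$ of $\kappa$ vertices separating it from the leads. Let $W$ be the set of inner vertices reachable from the $v_i$ without meeting $Z$. No vertex of $W$ carries a lead. Let $Y$ be the set of edges outside $\mathcal C$ that meet $W$. By Menger's theorem, $Y$ contains $\kappa$ disjoint, possibly trivial, paths from $\mathcal C$ to $Z$, each meeting $\mathcal C$ only at its first vertex.

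Write $\eta=(\theta_e)_{e\notin\mathcal C}$. Given $f\in\mathbb R^n$, solve $u''+u=0$ on $Y$ with $u(v_i)=f_i$ and Kirchhoff conditions, relative to $Y$, at all other vertices. Let $q_i(f)$ be the sum of the derivatives along $Y$ at $v_i$. We claim that for some real $\eta_0$:

- this problem is uniquely solvable;
- the linear forms $f\mapsto u(z)$, $z\in Z$, are independent;
- if $\mathcal C$ is a cycle, the form $\sum q_i$ is independent of them and is nonzero on $(1,\dots,1)$.

These are nonvanishing conditions on rational functions of $\zeta_e=e^{i\theta_e}$. It suffices to check them at one complex point.

The derivative at $v$ along a link $vv'$ is $(u(v')-u(v)\cos\theta_e)/\sin\theta_e$. A stub contributes $\omega_eu(v)\tan(\theta_e/\omega_e)$. At $\zeta_e=0$ both expressions equal $i\omega_eu(v)$. Take $\zeta_e$ small and nonzero on the Menger paths, and zero elsewhere. The system is then diagonally dominant, and $u(z)$ is a nonzero multiple of the value of $f$ at the start of the path to $z$.

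Moreover $q_j=m_jf_j$, with $m_j$ close to $i\deg_Yv_j$. If $\mathcal C$ is a cycle, then $n>\kappa$, so some $v_j$ starts no path. This vertex lies in $W$, so $\deg_Yv_j\ge1$. The claim follows.

Let $e_{i-1},e_i$ be the edges of $\mathcal C$ at $v_i$, with $e_n=e_0$ for a cycle. For $\eta$ near $\eta_0$ and small $f$, put $r_0=1$ and define $r_1,\dots,r_n>0$ successively by
$$\omega_{e_i}\sqrt{r_i^2-f_i^2}-\omega_{e_{i-1}}\sqrt{r_{i-1}^2-f_i^2}+q_i(f)=0.$$
Impose $u|_Z=0$. For a cycle, impose also $r_n=1$; here $r_n=1-\sum q_i+O(|f|^2)$. By the claim, these equations define a manifold near $(\eta_0,0)$. For either type of circuit its dimension is $|E|-\kappa-1$.

At $v_i$, give $e_i$ the data $(f_i,\sqrt{r_i^2-f_i^2})$ and give $e_{i-1}$ the data $(f_i,-\sqrt{r_{i-1}^2-f_i^2})$. As in §4.1, these determine $\theta_e$ on $\mathcal C$. On a link,
$$\theta_{e_i}=\arcsin(f_{i+1}/r_i)-\arcsin(f_i/r_i).$$
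On a stub, $\theta_e$ is a function of the adjacent $f_i$ with nonzero derivative. Extended by zero outside $\mathcal C\cup Y$, the resulting function satisfies all the vertex conditions. So $\theta\in\Sigma$.

The map $(\eta,f)\mapsto\theta$ is an immersion of our manifold at $(\eta_0,0)$. Indeed, a vector in its kernel fixes $\eta$ and changes $f$ by a constant. That constant is zero, because of the stubs or because $\sum q_i(1,\dots,1)\ne0$. ∎

On this submanifold, $\dim\ker(I-A)$ takes its minimum on a relatively open set. We fix a small closed disc $\mathcal M$ in that set, so that Lemma 2.2 applies.

**Proof of Theorem 5.** The flow $k\ell$ is equidistributed in $\mathbb T$. Put $\delta=\sqrt\varepsilon$.

By Lemma 2.1(c), a zero $k-i\gamma$ with $0\le\gamma\le\varepsilon$ gives an interval of length $\delta$ about $k$ on which $\sigma\lesssim\delta$. These intervals have bounded overlap, by Lemma 2.1(a). By Proposition 4.1, such zeros have upper density $\lessapprox\delta^{d_*}$. In particular, the real zeros have density zero.

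Conversely, $\{k:\operatorname{dist}(k\ell,\mathcal M)<c\delta\}$ has lower density $\gtrsim\delta^{d+1}$. By Lemma 2.2, for small $c$ it is covered by intervals of length $O(\delta)$ about zeros with $\gamma\le\varepsilon$. This gives the lower bound. ∎

**Proof of Corollary 2.** For commensurable lengths the determinant is periodic in $z$, so there is a gap. If $d=\infty$, then $\sigma$ is bounded below, and Lemma 2.1(c) gives a gap. If $d<\infty$ and $\ell$ is rationally independent, Theorem 5 excludes a gap. Apply Theorem 1. ∎

We also record that, for almost every $\ell$,
$$\sigma(k\ell)>0\quad\text{for all }k>0.\tag{5.1}$$
Indeed, a zero of $\sigma(k\ell)$ in a compact interval $J\subset(0,\infty)$ forces $|\{k\in J:\sigma(k\ell)\le\delta\}|\gtrsim\delta$. By Proposition 4.1, the integral of this measure over a bounded set of $\ell$ is $o(\delta)$.

## 6. Proof of Theorem 3(a)

If $d=\infty$, then (D) holds and implies (S) by the $TT^*$ argument. Assume $3\le d<\infty$, so that $d_*\ge5/2$.

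On the leads, (S) follows from (2.2) and the Strichartz estimate on $\mathbb R$. On a finite edge $I$, by (2.1), it suffices to bound in $L^6(\mathbb R\times I)$ functions of the form
$$u(t,x)=\int_0^\infty e^{i(\pm kx-tk^2)}h(k)\,dk,\qquad|h|\le\|\mathbf a\|\,|\mathcal Ff|.$$
We take the sign $+$ and assume $\|f\|_2=1$. For dyadic $\delta$, put
$$\Omega_\delta=\Big\{n\in\mathbb N:\ \frac\delta2<\min_{k\in[n,n+1]}\sigma(k\ell)\le\delta\Big\},\qquad\rho=\delta^{5/2},\qquad M_0=\delta^{-2|E|}.$$

Fix a small $\delta_0$, depending on $\ell$. By (5.1) and Lemma 2.1(b), $\mathbf a$ is bounded outside the unit intervals indexed by the $\Omega_\delta$ with $\delta\le\delta_0$. The Strichartz estimate on $\mathbb R$ handles that part of $u$. We show that each remaining $\Omega_\delta$ contributes at most a positive power of $\delta$.

### 6.1. The resonant frequencies do not cluster

For dyadic $1\le M\le N$, let $\mathfrak n(N,M)$ be the largest number of points of $\Omega_\delta\cap[N,2N)$ in an interval of length $M$.

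**Lemma 6.1.** *For almost every $\ell$ and all small dyadic $\delta$:*

*(i) Every interval of length $M_0$ contains $\lessapprox\rho M_0$ points of $\Omega_\delta$.*

*(ii) $\Omega_\delta\subset[\delta^{-2},\infty)$.*

*(iii) For $N\le M_0^2$,*
$$\mathfrak n(N,M)\lessapprox\min\big\{\rho N,\ \rho M+\sqrt{\rho N}+\sqrt{\rho M/\delta}\big\}.$$

*Proof.* Restrict $\ell$ to a compact set. Let $\mathcal K_F$ be the product Fejér kernel of order $F$ on $\mathbb T$, and put
$$\phi=\delta^{-1}1_{\{\sigma\le3\delta\}}*\mathcal K_{1/\delta}.$$
This is a nonnegative trigonometric polynomial with frequencies $|m|\lesssim1/\delta$. By Proposition 4.1, $\hat\phi(0)\lessapprox\rho$. Since $\sigma$ is Lipschitz,
$$\int_n^{n+1}\phi(k\ell)\,dk\gtrsim1\qquad(n\in\Omega_\delta).$$

For almost every $\ell$ we have $|m\cdot\ell|\gtrsim|m|^{-|E|}$ for all integer vectors $m\ne0$. Integrating the Fourier series then gives $\int_J\phi(k\ell)dk\lesssim\hat\phi(0)(|J|+M_0)$ for every interval $J$. This proves (i).

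For the other claims we use Markov's inequality and the Borel–Cantelli lemma over dyadic $\delta$. There are only $O(\log^2(1/\delta))$ pairs $(N,M)$ with $N\le M_0^2$. So bounds on averages over $\ell$ become almost sure bounds, at a logarithmic cost.

The average of $\int_N^{2N}\phi(k\ell)dk$ is $\lessapprox\rho N$. This gives the first bound in (iii). It also gives (ii), since $\rho\delta^{-2}=\delta^{1/2}$.

The second bound in (iii) needs a variance estimate. By Lemma 2.1(d), the integral of $\phi$ over any cube of side $1/F$ is $O(F^{1-|E|})$. Hence $\|\phi*\mathcal K_{2F}\|_\infty\lesssim F$, and
$$\sum_{|m|\le F}|\hat\phi(m)|^2\lesssim\langle\phi,\phi*\mathcal K_{2F}\rangle\lessapprox\rho F\qquad(F\geq1).\tag{6.1}$$

Let $N\ge\delta^{-2}$, and let $J\subset[N,2N]$ have length $M$. Choose a Schwartz weight $\varpi\ge0$ that is at least 1 on our set of $\ell$ and has Fourier support in the unit ball. Then
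$$V_J:=\int\Big|\int_J(\phi(k\ell)-\hat\phi(0))\,dk\Big|^2\varpi(\ell)\,d\ell\lesssim\sum_{m,m'\ne0}|\hat\phi(m)\hat\phi(m')|\;\big|\{(k,k')\in J^2:|km-k'm'|\le1\}\big|.$$

If the last set is nonempty, then $|m\wedge m'|\le|m|/N<1$, so the integer vectors $m,m'$ are parallel. Also $|m-m'|\le(1+M|m|)/N$. Thus each $m$ has $O(1+M|m|/N)$ partners $m'$, and for each the set has measure at most $2M/|m|$. By symmetry and (6.1),
$$V_J\lesssim M\sum_{m\ne0}|\hat\phi(m)|^2\Big(\frac1{|m|}+\frac MN\Big)\lessapprox\rho M\Big(1+\frac M{N\delta}\Big).$$
The sum of $V_J$ over the $N/M$ dyadic intervals $J$ is $\lessapprox\rho N+\rho M/\delta$. This gives the second bound in (iii). ∎

### 6.2. A bilinear estimate

We localize in space the Hausdorff–Young proof of the planar restriction theorem [F]. For $\Omega\subset\Omega_\delta$, let $u_\Omega=\sum_{n\in\Omega}u_n$, where $u_n$ is the part of $u$ with $k\in[n,n+1)$. Put $c_n=\|\mathcal Ff\|_{L^2(n,n+1)}$, so that $\sum c_n^2\lesssim1$.

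**Lemma 6.2.** *For $n\ge n'$, let $\nu(n,n')$ count the points of $\Omega$ within distance $Cn/(n-n'+\sqrt n)$ of $n$. Then*
$$\|u_\Omega\|_{L^6(\mathbb R\times I)}^3\lesssim\delta^{-1}\sum_{\substack{n,n'\in\Omega\\n\ge n'}}\Big(\frac{\nu(n,n')}n\Big)^{1/2}(c_nc_{n'})^{3/2}.$$

*Proof.* We may assume that $\Omega$ is finite. Choose a Schwartz function $\chi(x)$ with $\chi\ge1$ on $I$ and $\hat\chi$ supported in $[-1,1]$. Let $G_{nn'}(\xi,\tau)$ be the space-time Fourier transform of $\chi u_nu_{n'}$. With a suitable sign convention for $\tau$, it is supported where
$$\xi=n+n'+O(1),\qquad\tau=n^2+n'^2+O(n).$$
It is bounded by $C(H_n*H_{n'})(\tau)$, where $H_n(\tau)=\tau^{-1/2}|h(\sqrt\tau)|1_{[n,n+1)}(\sqrt\tau)$.

Lemma 2.1(b) gives $\int_n^{n+1}\|\mathbf a\|^2\lesssim1$ and $\int_n^{n+1}\|\mathbf a\|^6\lesssim\delta^{-4}$. By Hölder's inequality, $\|H_{n'}\|_1\lesssim c_{n'}$ and $\|H_n\|_{3/2}\lesssim n^{-1/3}\delta^{-2/3}c_n$. Young's inequality now gives
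$$\|G_{nn'}\|_{3/2}^{3/2}\lesssim\delta^{-1}n^{-1/2}(c_nc_{n'})^{3/2}.$$

Suppose that the supports for $(n,n')$ and $(m,m')$ meet, with $m\ge m'$. Then $m+m'=n+n'+O(1)$ and $(m-m')^2=(n-n')^2+O(n)$. So $|m-n|\lesssim n/(n-n'+\sqrt n)$, and there are $O(\nu(n,n'))$ such pairs. Therefore
$$\Big|\sum G_{nn'}\Big|^{3/2}\lesssim\sum\nu(n,n')^{1/2}|G_{nn'}|^{3/2}.$$
Integrate, and apply the Hausdorff–Young inequality to bound $\|\chi u_\Omega^2\|_3$. ∎

### 6.3. Summation

*High frequencies.* Let $\Omega=\Omega_\delta\cap[M_0^2,\infty)$. Here $\nu/n\lesssim(n-n'+M_0)^{-1}$. Split $\mathbb N$ into blocks of length $M_0$, and let $b_j$ be the $\ell^2$ norm of $(c_n)$ on block $j$. By Lemma 6.1(i) and Hölder's inequality, the sum of $c_n^{3/2}$ over the points of $\Omega$ in that block is $\lessapprox(\rho M_0)^{1/4}b_j^{3/2}$. The discrete Hardy–Littlewood–Sobolev inequality gives
$$\|u_\Omega\|_6^3\lessapprox\delta^{-1}\rho^{1/2}\sum_{j,j'}\frac{(b_jb_{j'})^{3/2}}{(1+|j-j'|)^{1/2}}\lesssim\delta^{1/4}.$$

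*Low frequencies.* There remain $O(\log(1/\delta))$ sets $\Omega=\Omega_\delta\cap[N,2N)$, with $\delta^{-2}\le N<M_0^2$. Group the pairs by the dyadic size $M\in[\sqrt N,N]$ of $n-n'+\sqrt N$, and put $M'=N/M$. In each group $\nu\lesssim\mathfrak n(N,M')$. Hölder's inequality on blocks of length $M$ gives $\sum(c_nc_{n'})^{3/2}\lesssim\mathfrak n(N,M)^{1/2}$. Thus
$$\|u_\Omega\|_6^3\lessapprox\delta^{-1}\max_M\Big(\frac{\mathfrak n(N,M)\,\mathfrak n(N,M')}N\Big)^{1/2}.$$

Put $X=\rho N$. Since $M'\le\sqrt N\le N\delta$, Lemma 6.1(iii) and the trivial bound give
$$\mathfrak n(N,M')\lessapprox\min(M',\sqrt X)\le(M'X)^{1/3}.$$
Using $\min(X,Y)\le X^{1/3}Y^{2/3}$, the same lemma gives
$$\mathfrak n(N,M)\lessapprox\frac X{M'}+\sqrt X+\Big(\frac{X^2}{M'\delta}\Big)^{1/3}.$$
The product of the two counts is therefore $\lessapprox X\delta^{-1/3}$. Hence
$$\|u_\Omega\|_6^3\lessapprox\delta^{-7/6}\rho^{1/2}=\delta^{1/12}.$$

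Altogether $\|u_{\Omega_\delta}\|_6\lessapprox\delta^{1/36}$, which is summable over dyadic $\delta$. ∎

## 7. Proof of Theorem 3(b)

We need a Khintchine-type lemma with real multipliers and moving targets. In it, $\|\cdot\|$ is the sup-norm distance to the integer lattice.

**Lemma 7.1.** *Let $k_{j+1}\ge k_j+1$ and $k_j\asymp j$, and let $y_j\in\mathbb R^2$. For almost every $x\in\mathbb R^2$, we have $\liminf_j\sqrt j\,\|k_jx-y_j\|=0$.*

*Proof.* Fix a small $\epsilon$. Put $\delta_j=\epsilon j^{-1/2}$ and $E_j=\{x:\|k_jx-y_j\|\le\delta_j\}$. Let $Q$ be a square of side $b\le1$, and consider only indices with $k_jb\ge2$. Then $|E_j\cap Q|\asymp b^2\delta_j^2$.

Let $i\le j$ and $P=\lceil k_jb\rceil$. By Dirichlet's theorem there is a reduced fraction $p/q$ with $q\le P$ and $|k_i/k_j-p/q|\le1/(qP)$.

In each coordinate, $E_j\cap Q$ is covered by $O(P)$ intervals of length $2\delta_j/k_j$, indexed by consecutive integers $n$. Such an interval meets the corresponding factor of $E_i$ only if $\|nk_i/k_j-y\|\le2\delta_i$, for a fixed $y$. Among $q$ consecutive integers this happens $O(1+q\delta_i)$ times. Hence
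$$|E_i\cap E_j\cap Q|\lesssim b^2\delta_j^2(\delta_i^2+q^{-2}).$$

For fixed $j$, there are $O(q)$ possible fractions with denominator $q$. Each arises from $O(1+1/(qb))$ indices $i$. So $\sum_{i\le j}q^{-2}\lesssim\log j+1/b$. For large $J$, it follows that
$$\sum_{j\le J}|E_j\cap Q|\asymp b^2\epsilon^2\log J,\qquad\sum_{i,j\le J}|E_i\cap E_j\cap Q|\lesssim b^2\epsilon^2\log^2J.$$

The Kochen–Stone lemma [KS] bounds $|Q\cap\limsup E_j|$ below by the upper limit of the square of the first sum divided by the second. Thus $|Q\cap\limsup E_j|\ge c\epsilon^2|Q|$, with $c$ independent of $Q$. By the Lebesgue density theorem, $\limsup E_j$ has full measure. Let $\epsilon\to0$ along a sequence. ∎

Let $d\le2$. We claim that, for almost every $\ell$,
$$\liminf_{k\to\infty}k\operatorname{dist}(k\ell,\mathcal M)^2=0.\tag{7.1}$$

If $d=1$, replace $\mathcal M$ by $\mathcal M\times\{0\}$ in a torus with one more coordinate. We may therefore assume that $\mathcal M$ has codimension 3. After permuting coordinates, it contains a set $\{(\Phi(y),y):y\in\mathcal M'\}$. Here $\Phi$ gives the first two coordinates, and $\mathcal M'$ is a piece of hypersurface in the remaining ones. Write $\ell=(\ell',\ell'')$ accordingly.

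Almost every $\ell''$ is rationally independent and transverse to $\mathcal M'$ at a given point. The flow $k\ell''$ is then minimal, so it enters a flow box about that point with bounded gaps. It therefore hits $\mathcal M'$ at times $k_j$ as in Lemma 7.1. Apply the lemma to $\ell'/2\pi$, with targets $\Phi(k_j\ell'')/2\pi$. Fubini's theorem proves (7.1).

By (7.1), Lemma 2.2 and (5.1), there are resonances $z_n=k_n-i\gamma_n$ with
$$k_n\to\infty,\qquad k_n\gamma_n\to0.$$
Let $F_n=\sqrt{2\gamma_n}\,f_n$, with $f_n$ as in (3.1). These are unit vectors supported in $K$. By (3.1), the spectral density $|\mathcal FF_n|^2/2\pi$ differs by $o(1)$ in $L^1(0,\infty)$ from
$$\frac1\pi\,\frac{\gamma_n}{(k-k_n)^2+\gamma_n^2}.$$
Since $k_n\gamma_n\to0$, we obtain
$$\|\mathcal U(t)F_n-e^{-itk_n^2}F_n\|_2\to0\quad\text{locally uniformly in }t,\qquad F_n\rightharpoonup0.$$

Hence $1_K\mathcal U(t)1_K$ has norm 1 and is not compact. If $\mathcal U(t)$ were bounded from $L^1$ to $L^\infty$, this operator would have a bounded kernel and so would be compact.

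Finally, $\liminf_n\|\mathcal U(t)F_n\|_{L^q([0,T];L^r(K))}\ge cT^{1/q}$ for every $T$. This excludes the global space-time estimates. ∎

## 8. Proof of Theorem 4

The lower bound follows from Theorem 1 and Corollary 2. We prove the upper bound for $t\ge1$.

### The poles

Every vertex carries a lead. A normalized solution with small error $\sigma$ thus has vertex values $O(\sigma)$, and has amplitude $\asymp1$ on every edge by the Kirchhoff condition. Hence
$$\max_e|\sin\theta_e|\lesssim\sigma(\theta).$$
So $\Sigma$ is finite. At each of its points the kernel of $I-A$ is one-dimensional, because a trapped state is determined by its slope on one edge.

Let $z_j=k_j-i\gamma_j$ be the zeros with $\gamma_j<\gamma_0$, where $\gamma_0$ is small. Then $k_j\ell$ is near $\Sigma$, and the Schur complement (2.3) is a scalar whose derivative is bounded below. So these zeros are simple, their real parts are uniformly separated, and the residues of $(I-A)^{-1}$ are bounded and of rank one. By Lemma 2.1(c), the residues of $\mathbf a$ and $S$ are $O(\sqrt{\gamma_j})$.

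Within a compact set of $\ell$, those for which $\max_e|\sin s\ell_e|\le\delta$ for some $s\in[N,2N]$ have measure $O(N\delta^3)$, since $n\ge4$. By Borel–Cantelli, almost every $\ell$ satisfies $\max_e|\sin s\ell_e|\gtrsim|s|^{-2/5}$ for $s$ bounded away from 0. Taking $s=k_i-k_j$ gives
$$|k_i-k_j|\gtrsim\max(\gamma_i,\gamma_j)^{-5/4}\quad(i\neq j).\tag{8.1}$$
Taking $s=k_j$ gives
$$\gamma_j\gtrsim|k_j|^{-4/5}\quad(z_j\ne0).\tag{8.2}$$

### The oscillatory integrals

By (2.1) and (2.2), the kernel of $\mathcal U(t)$ is a finite sum of terms
$$\mathcal I(m)=\int_{\mathbb R}e^{-itk^2+iks}m(k)\,dk,$$
understood as distributions in $s$. There are two types.

- If one of the two points is on a lead, then $m$ is 1 or an entry of $\mathbf a$ or $S$, and $s$ is arbitrary.
- If both points are in $K$, then $s$ is bounded and $m$ is an entry of $\mathbf a\mathbf a^*=(I-A)^{-1}+(I-A^*)^{-1}-I$. Its continuation has poles at $z_j$ and $\bar z_j$, with bounded residues.

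There are no real poles, by Lemma 2.1(b). The poles $\bar z_j$ are treated in the same way as the $z_j$, and we suppress them. Write
$$m=m_0+\sum_jr_jp_j,\qquad p_j(k)=\frac{e^{-(k-z_j)^2}}{k-z_j},$$
where the $r_j$ are the residues. By (8.2) the sum converges as a tempered distribution. By Lemma 2.1(a) and the maximum principle, $m_0$ is bounded and holomorphic for $|\operatorname{Im}k|\le\gamma_0/2$.

Put $k_*=s/2t$. On the contour
$$k=k_*+y-i\operatorname{sgn}(y)\min(|y|,b),\qquad y\in\mathbb R,$$
the exponential has modulus $e^{-2t|y|\min(|y|,b)}$. Taking $b=\gamma_0/2$ gives $\mathcal I(m_0)=O(t^{-1/2})$. If $|k_j-k_*|\ge2$, we take $b=1$, and the residue theorem gives
$$|\mathcal I(p_j)|\lesssim t^{-1/2}e^{-c|k_j-k_*|}+e^{-2t\gamma_j|k_j-k_*|}.\tag{8.3}$$
The first terms in (8.3) sum to $O(t^{-1/2})$.

There remain $O(1)$ nearby poles. Up to a modulation, $1/(k-z_j)$ is the Fourier transform of a one-sided exponential with $L^1$ norm $1/\gamma_j$ and total variation 2. The Gaussian factor is the Fourier transform of a measure of bounded mass. The free dispersive estimate and the boundedness of Fresnel integrals give
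$$|\mathcal I(p_j)|\lesssim\min(1,\,t^{-1/2}/\gamma_j).\tag{8.4}$$

*Both points in $K$.* Here $k_*$ is bounded, so the nearby poles belong to a fixed finite set and contribute $O(t^{-1/2})$. By (8.2), the second terms in (8.3) are bounded by $e^{-ct|k_j|^{1/5}}$. Their sum is also $O(t^{-1/2})$.

*One point on a lead.* Here $|r_j|\lesssim\sqrt{\gamma_j}$. By (8.1), the poles with $\gamma<\gamma_j\le2\gamma$ are $\gtrsim1/\gamma$ apart. Their second terms in (8.3) therefore contribute $O(\sqrt\gamma\,e^{-t\gamma})$. The sum over dyadic $\gamma$ is $O(t^{-1/2})$. By (8.4), each nearby pole contributes at most
$$C\sqrt{\gamma_j}\min(1,\,t^{-1/2}/\gamma_j)\le Ct^{-1/4}.$$
This proves the upper bound. ∎
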